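# Rigorous upper bounds for the bond percolation thresholds of several four-dimensional lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a general upper bound on bond percolation thresholds in terms of the Green function of a random walk. The proof uses a martingale built along the growth of a single cluster. In four dimensions (4D) we obtain $p_c\le 0.229$ for the simple hypercubic (SC) lattice, $p_c\le 0.104$ for the body-centered cubic (BCC) lattice, $p_c\le 0.0767$ for the face-centered cubic (FCC) lattice, and $p_c\le 0.0514$ for the SC lattice with first and second neighbors (SC-NN+2NN). The best published bound we know for the 4D SC lattice is $0.2788$. For the SC lattice in five to eight dimensions we obtain $0.1409$, $0.1007$, $0.0815$ and $0.0692$. These exceed the Monte Carlo values by 19%, 7%, 4% and 2%, whereas earlier bounds exceed them by more than 70%. No simulation is used.

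## I. Introduction

In the bond percolation model of Broadbent and Hammersley [1], each bond of a lattice is independently open with probability $p$. An infinite open cluster exists above a threshold $p_c$ and does not exist below it [2].

Above two dimensions, almost everything known about the value of $p_c$ is numerical. Xun and Ziff [3] used single-cluster growth to estimate the thresholds of the 4D SC, BCC, FCC and SC-NN+2NN lattices to five or more digits, sharpening earlier work of van der Marck [4]. Mertens and Moore [5] treated the SC lattice in four and more dimensions, and Zhao et al. [6] treated larger 4D neighborhoods. These are statistical extrapolations that rely on a scaling hypothesis.

Much less has been proved. On a lattice of coordination number $z$, counting paths gives $p_c\ge 1/(z-1)$, which is about 10% below the estimates of Ref. [3]. The known upper bounds are far weaker:

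- Gomes, Pereira and Sanchis [7] proved $p_c\le0.2788$ for the 4D SC lattice by a coupling with the triangular lattice.
- Comparison with the Ising model, combined with the infrared bound [8], lowers this to $1-e^{-2W/z}<0.2665$. Here $W=1.2394\ldots$ is the lattice Green function at the origin.
- Jiang and Lang [9] recently gave $0.2032$, $0.1620$, $0.1367$ and $0.1189$ for the SC lattice in dimensions five to eight.
- The second-moment method of Cox and Durrett [10] gives $0.1484$ for the 4D BCC lattice. It uses oriented paths, which have at most $z/2$ directions available, so it cannot go below $2/z$.

We know of no bound specific to the 4D FCC or SC-NN+2NN lattices. For long-range neighborhoods, Hong [11] and Qiu [12] determined the order of $zp_c-1$, but their results hold only for sufficiently large range and give no number for a given lattice.

In this paper we remove the restriction to oriented paths. We bound $p_c$ using an arbitrary transient walk on directed bonds, which may move backwards and intersect itself. Applied to the four lattices of Ref. [3], this gives

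$$
p_c^{\rm SC}\le0.229,\qquad p_c^{\rm BCC}\le0.104,\qquad p_c^{\rm FCC}\le0.0767,\qquad p_c^{\rm SC\text{-}NN+2NN}\le0.0514 .
\tag{1}
$$

All four values lie below $2/z$. They are much less precise than the Monte Carlo estimates, and what they add is proof.

The argument descends from the second-moment methods of Cox and Durrett [10] and of Lyons [13]. Martingales built from harmonic functions along an exploration appear in the harmonic explorer of Schramm and Sheffield [14]. The new step here is to pass the weight of every walker through a newly found site on to the bonds leaving that site. Self-intersections then need no separate estimate.

Section II proves the general bound. Section III evaluates it lattice by lattice and compares the results with earlier work.

## II. Theory

A lattice is specified by a finite set $V=-V\subset\mathbb Z^d\setminus\{0\}$ of $z$ neighbor vectors, with bonds $\{x,x+v\}$ for $v\in V$. A directed bond $f$ has tail $f^-$, head $f^+$ and reversal $\bar f$.

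A *bond walk* is a Markov chain $f_0,f_1,\dots$ on directed bonds with $f_{n+1}^-=f_n^+$. It is *transient* if, from any start, it almost surely visits each bond finitely often. For a set $K$ of sites and a walk with $f_0=e$, define

- $\gamma_K(e,f)$, the expected number of $n\ge1$ such that $f_n=f$ and $f_1^+,\dots,f_n^+\notin K$;
- $h_K(e)$, the probability that $f_n^+\notin K$ for all $n\ge1$.

Write $\gamma(e,f)=\gamma_{\{e^-\}}(e,f)$.

**Theorem 1.** Take a transient bond walk. Suppose that a function $\lambda$ on directed bonds, bounded above and below by positive constants, satisfies

$$
\sum_f\gamma(e,f)^2\lambda(f)\le\rho\,\lambda(e)\quad\text{for every }e .
\tag{2}
$$

Then $p_c\le\rho/(1+\rho)$.

*Proof.* Fix $p$ with $\rho/(1+\rho)<p<1$. We grow the cluster of the origin one bond at a time, and let $K$ be the set of sites found so far. Call a directed bond *live* if it has not been examined and its head is outside $K$. A live bond is *active* if its tail is in $K$, and *fresh* otherwise.

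Each step examines the first active bond in a fixed order, and adds its head to $K$ if the bond is open. If the cluster is finite, the active bonds eventually run out, and we freeze all quantities from then on.

We carry weights $w\ge0$ on the live bonds such that

$$
w(f)=\sum_{a\ \rm active}w(a)\,\gamma_K(a,f)\quad\text{for every fresh }f .
\tag{3}
$$

Initially $w=1$ on the bonds leaving the origin. Define the flux and the energy by

$$
\Phi=\sum_{a\ \rm active}w(a)h_K(a),\qquad \mathcal E=\sum_{f\ \rm live}\lambda(f)\,w(f)^2 .
$$

The initial energy is finite by Eq. (2). The initial flux is positive, because a transient walk leaves the origin for a last time.

Suppose we examine the active bond $e$ from $x$ to $y$. Let $I=1$ if it is open and $I=0$ otherwise, and put $\Delta=(I/p-1)\,w(e)$. The update has two stages.

First, add $\Delta$ to $w(e)$ and add $\Delta\gamma_K(e,f)$ to $w(f)$ for each fresh $f$. This preserves Eq. (3) and changes $\Phi$ by $\Delta h_K(e)$.

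Second, update $K$, discard the bonds that are no longer live, and keep the weights of the others. We claim that this preserves both Eq. (3) and $\Phi$. If $e$ is closed, its weight is now zero and the claim is clear.

If $e$ is open, put $K'=K\cup\{y\}$. Start a mass $w(a)$ of walkers on each old active bond $a$, and kill them when they enter $K$. Consider a walker that arrives at a bond $f$ which is still fresh, or that survives forever. There are two possibilities.

1. It has never visited $y$. Then it started on a bond that is still active, and it has avoided $K'$.
2. It left $y$ for a last time, along a newly active bond $a$, and avoided $K'$ afterwards. For a surviving walker the last departure exists by transience. By Eq. (3) the expected mass traversing $a$ is $w(a)$. By the Markov property, the continuation contributes $\gamma_{K'}(a,f)$ or $h_{K'}(a)$, respectively.

Adding the two cases gives Eq. (3) and the definition of $\Phi$ with $K'$ in place of $K$. This proves the claim.

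Given the past, $\Delta$ has mean zero and variance $w(e)^2(1-p)/p$. Hence $\Phi$ is a martingale. The bond $e$ drops out of the energy, and discarding other bonds can only lower it. Since $x\in K$, we have $\gamma_K(e,\cdot)\le\gamma(e,\cdot)$. Equation (2) therefore gives

$$
\mathbb E[\mathcal E_{n+1}\mid\text{past}]\le\mathcal E_n-\Big(1-\rho\,\frac{1-p}{p}\Big)\lambda(e)\,w(e)^2 .
$$

The bracket is positive, so the sum of $\mathbb E[w(e)^2]$ over all steps is finite. The increments of $\Phi$ are at most $|\Delta|$ in size, so $\Phi$ is bounded in $L^2$. Its limit therefore has mean $\Phi_0>0$. The limit vanishes when the cluster is finite, so the cluster is infinite with positive probability. ∎

Let $\langle\cdot\rangle$ denote the average over $k\in[-\pi,\pi]^d$. For a probability distribution $q$ on $V$, put

$$
\hat q=\sum_v q_ve^{ik\cdot v},\qquad G(x,x')=\sum_{n\ge0}q^{*n}(x'-x),\qquad B=\sum_xG(0,x)^2=\Big\langle\frac1{|1-\hat q|^2}\Big\rangle .
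$$

For a walk with independent steps of law $q$ we have $\gamma(e,f)\le G(e^+,f^-)\,q_{f^+-f^-}$. Taking $\lambda=1$ in Theorem 1 gives the simple inequality

$$
\frac{p_c}{1-p_c}\le B\sum_vq_v^2 .
\tag{4}
$$

When $q$ is uniform on the oriented steps of the SC or BCC lattice, this is the Cox–Durrett bound. It now holds for every $q$. In 4D the sum $B$ diverges for a symmetric walk, but a weak drift makes it finite.

We improve Eq. (4) by suppressing immediate reversals. Let $z\ge4$. Choose $s_v=-s_{-v}\in\{0,\pm1\}$, a drift $0\le b<1$, and $0<t<1/(z-1)$ such that

$$
(t^{-1}-1)(t^{-1}+1-z)>b^2\sum_vs_v^2 .
\tag{5}
$$

Set

$$
q_v=\frac{1+bs_v}{z},\qquad \kappa_v=t(1+bs_v),\qquad \nu_v=\kappa_v\kappa_{-v},\qquad \nu=\max_v\nu_v,\qquad\alpha_v=(1-\kappa_{-v})^2 ,
$$

$$
D=\frac1z\sum_v\cos k\cdot v,\qquad X=1-D,\qquad W=\Big\langle\frac1X\Big\rangle,\qquad W_v=\Big\langle\frac{1-\cos k\cdot v}{X^2}\Big\rangle .
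$$

Then $|1-\hat q|\ge\operatorname{Re}(1-\hat q)=X$ and $\sum_vW_v=zW$. Define

$$
N_v=\alpha_v^2B+\big(4\alpha_v\kappa_{-v}+8\kappa_{-v}^2\big)W_v .
\tag{6}
$$

Call $s$ *homogeneous* if two conditions hold. The lattice symmetries preserving $s$ must act transitively on each level set of $s$, and $\cos k\cdot v$ must average to $D$ over each level set. In that case we use instead

$$
N_v=\alpha_v^2B+4\alpha_v\kappa_{-v}W+4\kappa_{-v}^2 .
\tag{7}
$$

In both formulas $B$, $W$ and $W_v$, assumed finite, may be replaced by upper bounds. Finally, put

$$
x_v=q_v\sqrt{N_v},\qquad S_1=\sum_vx_v^2,\qquad S_2=\sum_v\nu_vx_vx_{-v}.
$$

**Theorem 2.** Suppose that $Rx_v>\nu_vx_{-v}$ for all $v$ and that $R^2-S_1R+S_2\ge\nu^2$. Then

$$
\frac{p_c}{1-p_c}\le\frac{R}{(1-\nu)^2}.
\tag{8}
$$

*Proof.* We index a bond by its direction when convenient. Put

$$
Z=\Big(1-\sum_vq_v\kappa_{-v}\Big)^{-1},\qquad C_v=(1-\nu_v)Zq_v .
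$$

Equation (5) is equivalent to $(1-t^2)Z>tz$, so $C_v>\kappa_v$. For consecutive bonds $f,f'$, define the positive kernel

$$
T(f,f')=C_{f'}-\kappa_{f'}\mathbf 1\{f'=\bar f\}.
$$

The numbers $\eta_v=(1-\kappa_{-v})/(1-\nu_v)$ satisfy $\sum_vC_v\eta_v=1$ and $\eta_v+\kappa_{-v}\eta_{-v}=1$. Hence $T\eta=\eta$, and $T(f,f')\eta_{f'}/\eta_f$ defines a bond walk.

Let $\Gamma(e,f)=\gamma(e,f)\eta_e/\eta_f$. It suffices to check Eq. (2) for $\Gamma$, since the factors $\eta^2$ can be absorbed into $\lambda$.

Fix $e$ from $x$ to $y=x+v$. Put $g(f)=\sum_{n\ge0}T^n(e,f)$ and $\phi(x')=\sum_{f^+=x'}g(f)$. Then

$$
g(f)=\delta_e(f)+C_f\,\phi(f^-)-\kappa_f\,g(\bar f).
$$

We eliminate $g(\bar f)$, as in the Ihara–Bass identity [15], and sum over the bonds entering a site. This gives

$$
Z(\phi-q*\phi)=\frac{\delta_y-\kappa_{-v}\delta_x}{1-\nu_v}.
$$

Write $\xi=G(y,\cdot)-\kappa_{-v}G(x,\cdot)$. For $f$ of direction $v'$, put $\Psi(f)=q_{v'}[\xi(f^-)-\kappa_{-v'}\xi(f^+)]$. The solution is

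$$
(1-\nu_v)\,g(f)=\Psi(f)+\delta_e(f)-\kappa_{-v}\delta_{\bar e}(f).
\tag{9}
$$

To justify this computation, first replace $C$ by $\theta C$, with $\theta<1$ close to $1$. The kernel is then nonnegative and at most $\theta T$, so $g$ is summable. The equation for $\phi$ has left side $(1-\theta)\phi+\theta Z(\phi-q*\phi)$, and it has a unique summable solution. As $\theta\uparrow1$, both $g$ and the damped Green function increase to their undamped values, which gives Eq. (9). In particular $g$ is finite, so the walk is transient.

We have $\Gamma(e,f)\le g(f)$ and $\Gamma(e,e)=\Gamma(e,\bar e)=0$. Also $\Psi(\bar e)\ge\kappa_{-v}$, because $g(\bar e)\ge0$. Put $a_v=\alpha_v+2\kappa_{-v}(1-\cos k\cdot v)$. For $\lambda$ depending only on direction, Parseval's identity gives

$$
(1-\nu)^2\sum_f\Gamma(e,f)^2\lambda_f\le\sum_{v'}q_{v'}^2\lambda_{v'}\Big\langle\frac{a_va_{v'}}{|1-\hat q|^2}\Big\rangle-\kappa_{-v}^2\lambda_{-v}.
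\tag{10}
$$

Since $|1-\hat q|\ge X$ and $(1-\cos)^2\le2(1-\cos)$, we have $\langle a_v^2/|1-\hat q|^2\rangle\le N_v$ with $N_v$ from Eq. (6). By Cauchy–Schwarz, the average in Eq. (10) is at most $\sqrt{N_vN_{v'}}$.

In the homogeneous case we take $\lambda$ constant on the level sets of $s$. Summing over $v'$ replaces $a_{v'}$ by its mean $\alpha_{v'}+2\kappa_{-v'}X$. By symmetry, $a_v$ may then be replaced by its mean as well. The same estimate follows with $N_v$ from Eq. (7).

Now take $\lambda_v=\ell_v/q_v$, where $\ell_v=Rx_v-\nu_vx_{-v}>0$. The right side of Eq. (10), multiplied by $q_v$, is at most

$$
x_v\sum_{v'}x_{v'}\ell_{v'}-\nu_v\ell_{-v}=x_v\,(RS_1-S_2+\nu_v^2)-R\,\nu_vx_{-v}\le R\,\ell_v .
$$

So Eq. (2) holds with $\rho=R/(1-\nu)^2$. ∎

## III. Results and discussions

It remains to bound $B$ and $W$. In 4D, the known Green functions at the origin are $W=1.2394\ldots$ (SC), $1.1186\ldots$ (BCC) and $1.1058\ldots$ (FCC) [16]. For SC-NN+2NN we have $X=(X_{\rm SC}+3X_{\rm FCC})/4$, so convexity gives $W<1.15$.

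We use the notation

$$
\beta_n=4^{-n}\binom{2n}{n},\qquad \Lambda_n(d)=\sum_{j_1+\dots+j_d=n}\Big(\frac{n!}{j_1!\cdots j_d!}\Big)^2 .
$$

These sums obey $\Lambda_n(d+1)=\sum_j\binom nj^2\Lambda_j(d)$.

**SC and BCC lattices.** For SC, take $s_v$ to be the sum of the coordinates of $v$. For BCC, where $V=\{\pm1\}^4$, take $s_v=v_1$. Both choices are homogeneous, and we set $b=0.3$.

In both cases $\hat q=u(\cos\vartheta+ib\sin\vartheta)$, with $\vartheta$ uniform and independent of $u$. For SC, $ue^{i\vartheta}=\frac14\sum_je^{ik_j}$. For BCC, $\vartheta=k_1$ and $u=\cos k_2\cos k_3\cos k_4$. Integrating over $\vartheta$ by residues and expanding in $u^2$ gives

$$
B=\Big\langle\frac{1}{(1-u^2)\sqrt{1-(1-b^2)u^2}}\Big\rangle=\frac1b\sum_{n\ge0}\mu_n-\sum_{n\ge0}\mu_n\epsilon_n ,
\tag{11}
$$

where

$$
\mu_n=\langle u^{2n}\rangle,\qquad \epsilon_n=\frac1b-\sum_{j\le n}\beta_j(1-b^2)^j .
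$$

For SC, $\mu_n=\Lambda_n(4)/16^n$, and $\Lambda_n(4)=1$, 4, 28, 256, 2716, 31504, 387136, 4951552, 65218204 for $n=0,\dots,8$. For BCC, $\mu_n=\beta_n^3$.

The sums $\sum_n\mu_n$ are Watson integrals [17]. For SC the sum is $4/3$ times the three-dimensional FCC value, namely $1.792881\ldots$. For BCC it is the three-dimensional BCC value $1.393203\ldots$.

The first products $\tau_n=\mu_n\epsilon_n$, truncated, are:

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| SC | 2.333333 | 0.469583 | 0.171477 | 0.083269 | 0.047443 | 0.029780 | 0.019916 | 0.013924 | 0.010060 |
| BCC | 2.333333 | 0.234791 | 0.082676 | 0.040658 | 0.023404 | 0.014773 | 0.009908 | 0.006938 | 0.005017 |

Both $\mu_n$ and $\epsilon_n=\sum_{j>n}\beta_j(1-b^2)^j$ are moment sequences of positive measures on $[0,1]$. Hence $\tau_n$ is log-convex, and $\sum_{n\ge8}\tau_n\ge\tau_8/(1-\tau_8/\tau_7)$. It follows that $\sum_n\tau_n>3.2049$ for SC and $\sum_n\tau_n>2.7645$ for BCC. Equation (11) gives

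$$
B_{\rm SC}<2.772,\qquad B_{\rm BCC}<1.880 .
$$

**FCC and SC-NN+2NN lattices.** The FCC vectors are $\pm e_i\pm e_j$, and SC-NN+2NN adds the vectors $\pm e_i$. Take $s_v=v_1$ and $b=0.4$. Then $|1-\hat q|^2=X^2+b^2Y^2$, where $Y=-\partial D/\partial k_1$.

We first separate off the singular region. Let

$$
Q(D)=1+2D+3D^2+4D^3+12D^4 .
$$

Then $1-X^2Q=D^4(2D-1)(7-6D)$, and $Q>0$ on $[-1,1]$. Let $\chi(D)$ be the positive part of $1-X^2Q$. It vanishes for $D\le1/2$. On $(1/2,1]$ it increases, since $\chi'=4D^3(1-D)(18D-7)$. Therefore

$$
B\le\langle Q\rangle+\Big\langle\frac{\chi(D)}{X^2+b^2Y^2}\Big\rangle .
\tag{12}
$$

The numbers of closed walks of lengths 2, 3, 4 are 24, 192, 3384 on FCC, and 32, 336, 7296 on SC-NN+2NN. So $\langle Q\rangle<1.30296$ and $\langle Q\rangle<1.21827$, respectively.

For the second term of Eq. (12), put $c_i=\cos k_i$, $y_i=2\sin(k_i/2)$ and $A=\sum_i(1-c_i)=|y|^2/2$. The inequality $\sum_{i<j}c_ic_j\le\frac38(\sum_ic_i)^2$ gives

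$$
X\ge X_*:=\sigma^2A(1-\zeta A).
$$

Here $(\sigma^2,\zeta)=(1/2,\,1/8)$ for FCC and $(7/16,\,3/28)$ for SC-NN+2NN.

Thus $D>1/2$ forces $A<4/3$. The one exception is a copy of this region on FCC, shifted by $(\pi,\pi,\pi,\pi)$, which contributes equally. Let $n_0=2$ for FCC and $n_0=1$ for SC-NN+2NN.

Within $A<4/3$ we need three estimates.

1. Put $a=1-c_1\le A$. On both lattices $|Y|\ge\sigma^2|\sin k_1|\,[1-(A-a)/3]$, and $\sin^2k_1=y_1^2(1-a/2)$. Also $(3-A+a)/(3-A)\ge3/(3-a)$ and $9(1-a/2)\ge(3-a)^2$. Hence
$$
Y^2\ge\sigma^4y_1^2(1-A/3)^2\ge\sigma^4y_1^2(1-\zeta A)^2(1-A/2),
$$
where the last step uses $\zeta\ge1/10$.
2. The Jacobian satisfies $d^4k=d^4y\prod_i(1-y_i^2/4)^{-1/2}\le(1-A/2)^{-1/2}d^4y$.
3. The mean of $1/(A^2+r^2n_1^2)$ over unit vectors $n\in\mathbb R^4$ is $2/[A(A+\sqrt{A^2+r^2})]$.

Put $U=\sqrt{A^2+2b^2A}$ and $U'=\sqrt{A^2+2b^2A(1-A/2)}$. Then

$$
U-U'\le\frac{b^2A^2}{U+A}\le\frac{b^2}{4}(U+A),
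$$

so $A+U'\ge0.96\,(A+U)$. Combining these facts,

$$
\Big\langle\frac{\chi(D)}{X^2+b^2Y^2}\Big\rangle\le\frac{n_0}{0.96\cdot4\pi^2\sigma^4}\int_0^{4/3}\omega(A)\,dH(A),
\tag{13}
$$

where

$$
\omega=\frac{\chi(1-X_*)}{(1-\zeta A)^2\sqrt{1-A/2}},\qquad H=\frac{U-A}{b^2}+\ln\frac{A+b^2+U}{b^2},\qquad H'=\frac2{A+U}.
$$

We bound $\omega$ by a step function. The cubic $324D^3-540D^2+261D-28$ is positive on $[1/2,1]$, with minimum above $0.6$ near $D=0.756$. Equivalently, $\chi'/\chi\ge27(1-D)$ on $(1/2,1]$.

Integration gives $\ln\chi(1-X_*)\le-13.5X_*^2$. For $A\le0.2$ this yields $\ln\omega\le0.52A-2.47A^2$, so $\omega<1.03$.

For $0.2\le A\le4/3$, wherever $\omega>0$,

$$
(\ln\omega)'\le-2.87A+\frac2{8-A}+\frac1{4-2A}.
$$

The right side is convex and is negative at both endpoints, so $\omega$ decreases on this range. The resulting values, rounded up, are:

| Interval | 0–0.2 | 0.2–0.3 | 0.3–0.4 | 0.4–0.5 | 0.5–0.6 | 0.6–0.8 | 0.8–1 | 1–4/3 |
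|---|---|---|---|---|---|---|---|---|
| Increase of $H$ | 2.2162 | 0.3219 | 0.2410 | 0.1932 | 0.1615 | 0.2605 | 0.2061 | 0.2701 |
| $\omega$, FCC | 1.03 | 0.939 | 0.833 | 0.708 | 0.578 | 0.452 | 0.237 | 0.084 |
| $\omega$, SC-NN+2NN | 1.03 | 0.966 | 0.884 | 0.782 | 0.670 | 0.557 | 0.348 | 0.179 |

The integral in Eq. (13) is therefore below $3.206$ for FCC and below $3.332$ for SC-NN+2NN. Hence

$$
B_{\rm FCC}<1.980,\qquad B_{\rm SC\text{-}NN+2NN}<1.678 .
$$

**The four thresholds.** We take $t^{-1}=z-7/8$, which satisfies Eq. (5) on all four lattices.

For SC and BCC we use Eq. (7). For FCC we use Eq. (6), where $W_v=W$ by symmetry, and where $s_v=+1,0,-1$ occur 6, 12, 6 times.

For SC-NN+2NN we use Eq. (6), with multiplicities 7, 18, 7. Here $W_v$ depends on the neighbor shell. In $S_1$, the coefficient of $W_v=W_{-v}$, averaged over $\pm v$, is largest when $s_v=0$. We use that coefficient for all $v$, together with $\sum_vW_v=zW$. In $S_2$ we use $N_v\ge\alpha_v^2B$.

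Table I lists the outcome. In every row $x_{-v}<3x_v$, $R>3\nu$ and $R^2-S_1R+S_2\ge\nu^2$. So Theorem 2 applies, and Eq. (1) follows.

**Table I.** Parameters for Theorem 2. The $B$ and $W$ columns are the upper bounds inserted in Eqs. (6) and (7).

| Lattice | $b$ | $B$ | $W$ | $S_1\le$ | $S_2\ge$ | $\nu\le$ | $R$ | $p_c\le$ |
|---|---|---|---|---|---|---|---|---|
| SC | 0.3 | 2.772 | 1.24 | 0.3001 | $4.316\times10^{-3}$ | 0.017926 | 0.2862 | 0.229 |
| BCC | 0.3 | 1.880 | 1.12 | 0.11804 | $3.86\times10^{-4}$ | 0.003978 | 0.1149 | 0.104 |
| FCC | 0.4 | 1.980 | 1.11 | 0.08412 | $1.23\times10^{-4}$ | 0.001870 | 0.0827 | 0.0767 |
| SC-NN+2NN | 0.4 | 1.678 | 1.15 | 0.05475 | $4.13\times10^{-5}$ | 0.001033 | 0.05402 | 0.0514 |

**Dependence on dimension.** For the SC lattice with $d\ge5$, no drift is needed. Take $s=0$, which is homogeneous. Then $R=S_1-t^2$ satisfies the hypotheses of Theorem 2. Letting $t\uparrow1/(z-1)$ gives

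$$
\frac{p_c}{1-p_c}\le\frac{(1-t)^4B+4t(1-t)^2W+(4-z)t^2}{z(1-t^2)^2},\qquad z=2d,\quad t=\frac1{z-1}.
\tag{14}
$$

Here $B=\sum_n(2n+1)m_n$ and $W=\sum_nm_n$, where $m_n=\langle D^{2n}\rangle=\beta_n\Lambda_n(d)/d^{2n}$.

To bound the tails, use $-\nabla^2D=D$ and $|\nabla D|^2\le(1-D^2)/d$. Integration by parts gives

$$
m_{n+1}=(2n+1)\langle D^{2n}|\nabla D|^2\rangle\le\frac{2n+1}{d}\,(m_n-m_{n+1}).
$$

Thus $(2n+1+d)\,m_{n+1}\le(2n+1)\,m_n$, and telescoping yields

$$
\sum_{n\ge M}m_n\le\frac{2M-1+d}{d-2}\,m_M,\qquad \sum_{n\ge M}(2n+1)m_n\le\frac{(2M+1)(2M-1+d)}{d-4}\,m_M .
$$

With $M=6$ and $d=5,6,7,8$, these give

$$
B<2.028,\ 1.538,\ 1.376,\ 1.293,\qquad W<1.158,\ 1.118,\ 1.095,\ 1.079 .
$$

Inserting them in Eq. (14) gives the last four rows of Table II.

For large $d$, Eq. (14) reads $p_c\le z^{-1}+z^{-2}+6z^{-3}+O(z^{-4})$. The exact expansion is $z^{-1}+z^{-2}+\frac72z^{-3}+O(z^{-4})$ [18], so the bound is sharp through second order.

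**Table II.** Bond thresholds and proved bounds. The Monte Carlo values are from Ref. [3] for $d=4$ and, rounded, from Ref. [5] for $d\ge5$.

| Lattice | $z$ | Lower bound $1/(z-1)$ | Monte Carlo | Upper bound (present) | Upper bound (previous) |
|---|---|---|---|---|---|
| 4D SC | 8 | 0.1428 | 0.1601312(2) | **0.229** | 0.2788 [7]; 0.2665 via [8] |
| 4D BCC | 16 | 0.0666 | 0.074212(1) | **0.104** | 0.1484 via [10] |
| 4D FCC | 24 | 0.0434 | 0.049517(1) | **0.0767** | — |
| 4D SC-NN+2NN | 32 | 0.0322 | 0.035827(1) | **0.0514** | — |
| 5D SC | 10 | 0.1111 | 0.118171 | **0.1409** | 0.2032 [9] |
| 6D SC | 12 | 0.0909 | 0.094202 | **0.1007** | 0.1620 [9] |
| 7D SC | 14 | 0.0769 | 0.078675 | **0.0815** | 0.1367 [9] |
| 8D SC | 16 | 0.0666 | 0.067708 | **0.0692** | 0.1189 [9] |

## IV. Conclusions

We have shown that any transient walk on the directed bonds of a lattice bounds its percolation threshold through the square of the walk's Green function. This extends the Cox–Durrett bound to unoriented walks, so that all $z$ neighbors contribute.

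For the four lattices studied by Xun and Ziff, the resulting upper bounds improve on all earlier ones known to us. In higher dimensions the same theorem confines $p_c$ to an interval of relative width 11% for $d=6$, 6% for $d=7$ and 4% for $d=8$.

In 4D the bounds still lie 40% to 55% above the Monte Carlo estimates. They do not confirm the digits of those estimates, and they say nothing about the exponents $\tau$ and $\Omega$. Part of the gap is the cost of the drift, which is needed because $B$ diverges for symmetric walks. Part comes from our elementary bounds on $B$, and from ignoring the weight discarded each time the cluster gains a site.

Theorem 1 also admits walks with more directional persistence, which may lower the bounds further. Equations (4) and (8) apply directly to the extended neighborhoods of Ref. [6].
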